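\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SI}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pin}{\mathrm{pin}^-}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Wilson fermions and the Arf--Brown--Kervaire invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
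We prove that the Pfaffian of the Wilson--Dirac operator with negative mass computes the $\Z_8$-valued
Arf--Brown--Kervaire invariant of any closed surface glued from rectangles, orientable or not, whatever its cone angles.
The error is exponentially small in the product of the mass and the size, uniformly in the lattice spacing.
The same holds for surfaces with boundary, realized by straight domain walls. This establishes a formula proposed by
Araki, Fukaya, Onogi and Yamaguchi.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A $\pin$ structure on a closed surface $\SI$ can be described by a quadratic enhancement, that is, a map
$q\colon H\to\Z_4$ on $H=H_1(\SI;\Z_2)$ such that $q(\alpha+\alpha')=q(\alpha)+q(\alpha')+2\,\alpha\cdot\alpha'$.
Its Arf--Brown--Kervaire invariant $\beta(q)\in\Z_8$ is defined by the Gauss sum
\begin{equation}
\label{equ:gauss}
\exp(i\pi\beta(q)/4)=|H|^{-1/2}\sum_{\alpha\in H}i^{q(\alpha)},
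\end{equation}
and classifies $\pin$ surfaces up to bordism \cite{Bro,KT}. In continuum field theory, this eighth root of unity is the
phase of the partition function of a Majorana fermion of large negative mass \cite{Wit}. It accounts for the
$\Z_8$ classification of Majorana chains found by Fidkowski and Kitaev \cite{FK}.

The standard way to put a fermion on a lattice is the Wilson--Dirac operator. Integer and mod 2 indices are known
to survive this discretization; see \cite{Ada,Yam,Kub,Aoki} for the flat torus. The invariant $\beta$ is not an index,
however, and it is not determined by zero modes. Recently, Araki, Fukaya, Onogi and Yamaguchi \cite{AFOY,AFOY2} proposed
that it survives nonetheless. If $A(m)$ denotes the skew-symmetric matrix of a Majorana Wilson fermion of mass $m$ on a
square lattice in $\SI$, their formula reads
\[
\frac4\pi\arg\frac{\Pf A(-\mu)}{\Pf A(\mu)}\longrightarrow\beta(q)\pmod 8
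\]
as the lattice spacing tends to zero and the physical mass to infinity. A surface with boundary is treated as the
region of negative mass in a closed one. They checked this by Fourier analysis on the torus and the Klein bottle.
For the projective plane, its triple connected sum and the M\"obius band, their evidence is numerical.
On a closed surface of non-zero Euler characteristic, a square lattice must have cone points, and
Fourier analysis is no longer available.

Our aim is to prove this formula for all surfaces. Let $\SI$ be glued from at most $K$ rectangles, whose side
lengths in lattice units lie between $L$ and $KL$. Let $S\subset\SI$ be a union of these rectangles, with boundary
consisting of closed geodesics that avoid the cone points; the cases $S=\SI$ and $S=\emptyset$ are allowed.
Consider a $\pin$ structure $q$ which is antiperiodic along each component of $\partial S$. It induces a structure
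$\widehat q$ on the closed surface $\widehat S$ obtained by capping $S$ with discs. Finally, let $A^q$ be the Wilson
matrix with mass $-\mu$ on $S$ and $+\mu$ elsewhere. (See Section~\ref{sec:wilson} for the definitions.)

\begin{thmintro}
There are constants $c,C>0$ depending only on $K$ such that, if $0<\mu\le 1$ and $\mu L\ge C$, then $\Pf(A^q)\neq0$ and
\[
\left|\frac{\Pf(A^q)}{|\Pf(A^q)|}-\exp\big(i\pi\beta(\widehat q\,)/4\big)\right|\le Ce^{-c\mu L}.
\]
\end{thmintro}

The product $\mu L$ is the physical mass times the physical size. Hence, the bound is uniform in the lattice spacing,
and the cases $S=\SI$ and $S=\emptyset$ give the proposed formula. On an orientable surface the Pfaffian is real,
so its sign is exactly the Arf invariant once $\mu L$ is large.

The proof starts from an expansion $\Pf(A^q)=\sum_\alpha i^{q(\alpha)}Z_\alpha$ with $Z_\alpha\ge0$. Such loop expansions
of Wilson fermions are due to Gattringer \cite{Gat} and Wolff \cite{Wol} on the flat lattice, and to Burda, Jurkiewicz
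and Krzywicki \cite{BJK} on orientable triangulations. The bookkeeping by quadratic enhancements, and the
inversion of the resulting linear system, are as in Cimasoni's work on dimers \cite{Cim}. In the state sums for $\beta$
of \cite{DG,Kob}, all homology classes have the same weight by construction. For the Wilson fermion, this
is what has to be proved. We first show that cone points carry no zero modes. It follows that twisting $q$ along a curve
multiplies the Pfaffian by a factor which only depends on a neighbourhood of that curve. We then compute this factor
for a single straight curve, and show that the positivity of the $Z_\alpha$ determines it for all the others.

Three cases are not covered here: domain walls with corners, masses below $-1$, and the $\Z_{16}$-valued invariant in
dimension four, for which a similar formula is expected in \cite{AFOY}.

\medskip

Section~\ref{sec:wilson} introduces the model and its loop expansion. Section~\ref{sec:flat} deals with the plane,
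the torus and the cylinder, where everything can be computed. In Section~\ref{sec:cone}, we treat the cone points and bound
the inverse of the Wilson--Dirac operator. Section~\ref{sec:twist} contains the locality statement and its
algebraic consequence, and the theorem is proved in Section~\ref{sec:phase}.

\section{Wilson fermions and Pfaffians: the loop expansion}
\label{sec:wilson}

\subsection{Lattices on surfaces}

Fix $K\ge1$. A {\em tiled surface of size $L$\/} is a closed surface $\SI$ obtained from at most $K$ Euclidean rectangles,
the {\em tiles\/}, with integer side lengths in $[L,KL]$, by gluing their sides isometrically in pairs.
A point where $k\neq4$ corners meet is a {\em cone point\/}, of angle $k\pi/2$. Cut the tiles into unit squares, and let
$X$ be the dual cell decomposition. Its vertices, edges and faces are called {\em sites\/}, {\em links\/} and
{\em plaquettes\/}. Every site has degree four, and the plaquette around a cone point has $k$ sides.

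Let $S$ be a union of tiles such that, at each corner of a tile lying on $\partial S$, exactly four corners meet, two
consecutive ones being in $S$. We call $\partial S$ the {\em wall\/}. Given $0<\mu\le1$, the {\em mass\/} is
$m(x)=-\mu$ for the sites $x\in S$, and $m(x)=\mu$ for the others.

The letters $c,C$ stand for positive constants that depend only on $K$ and may change from line to line.
We always assume that $\mu L$ is larger than such a constant; in particular, so is $L$. We write $O(\e)$ for a quantity
bounded by $Ce^{-c\mu L}$.

\subsection{The Wilson--Dirac operator}

Set
\[
\gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
u(\theta)=\begin{pmatrix}\cos(\theta/2)\\ \sin(\theta/2)\end{pmatrix}.
\]
For a unit vector $n=(\cos\theta,\sin\theta)$, let $\gamma(n)=n_1\gamma_1+n_2\gamma_2$, and let
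$P(n)=\frac12(1+\gamma(n))=u(\theta)u(\theta)^T$. The group $\mathit{Pin}^-(2)\subset SU(2)$ consists of the matrices
$e^{\theta J/2}$ and $i\gamma(n)$. An element $U$ covers the $g\in O(2)$ given by $U\gamma(n)U^{-1}=\gamma(gn)$.

Choose at each site an orthonormal frame parallel to the links. For an oriented link $e$ from $x$ to $y$, let $n(e)$ be its
direction in the frame at $x$, and let $g_e\in O(2)$ be the parallel transport from $y$ to $x$. If $\bar e$ is the reversed
link, then $g_en(\bar e)=-n(e)$. Pick lifts $U_e\in\mathit{Pin}^-(2)$ of the $g_e$ with $U_{\bar e}=U_e^{-1}$, and
set $h_e=P(n(e))U_e$. The {\em Wilson--Dirac operator\/} acts on $\C^2$-valued functions on the sites by
\[
D=2+m-h,\qquad (h\psi)(x)=\sum_{e\colon x\to y}h_e\psi(y).
\]
Up to a change of spinor basis, this is the usual operator with Wilson parameter $1$, as used in \cite{AFOY}.

The adjugate of $h_e$ is $U_e^{-1}P(-n(e))=h_{\bar e}$. Since $\adj(B)=JB^TJ^{-1}$ for any $2\times2$ matrix $B$,
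the matrix $A=J^{-1}D$ is skew-symmetric. Its Pfaffian does not depend on the order of the sites. It is also invariant under
{\em gauge transformations\/}, which conjugate $D$ by an element of $\mathit{Pin}^-(2)$ at each site and change the frames
accordingly.

\subsection{Pin$^-$ structures}

We call $U=(U_e)$ a {\em $\mathit{pin}^-$ structure\/} if $\tr(h_{e_1}\cdots h_{e_k})<0$ whenever $e_1,\dots,e_k$ is the
boundary of a plaquette. For instance, $U_e=1$ on $\Z^2$ is one, as all these traces are equal to $-1/4$. Two $\pin$
structures differ by a $\{\pm1\}$-valued cocycle, so they are gauge equivalent on any simply connected region.

The following is the classical passage from $\pin$ structures to quadratic enhancements \cite{Joh,KT}.
We include a proof, which also fixes the convention between $q$ and $-q$.

\begin{proposition}
\label{prop:q}
Given a $\mathit{pin}^-$ structure, there is a quadratic enhancement $q$ on $H=H_1(\SI;\Z_2)$ such that, for any simple cycle
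$\Gamma=(e_1,\dots,e_\ell)$ in $X$ with $t(\Gamma)$ turns,
\[
-\tr(h_{e_1}\cdots h_{e_\ell})=2^{-t(\Gamma)/2}\,i^{q([\Gamma])}.
\]
\end{proposition}
\begin{proof}
Remove the centers of the plaquettes from $\SI$. The $U_e$ define a flat $\C^2$-bundle over what remains. Over its circle
bundle of tangent directions, the images of the $P(n)$ form a line bundle. The transition matrices map $u(\theta)$ to a
power of $i$ times some $u(\theta')$, so declaring the $u(\theta)$ to be parallel makes this line bundle flat. Let $\kappa$
be its monodromy, computed by transporting backwards along loops. It takes values in $\{\pm1,\pm i\}$, is equal to $-1$ on a
fiber, and is imaginary exactly over the one-sided loops of $\SI$.

For an oriented immersed curve $\Gamma$, let $\vec\Gamma$ be its tangent lift. The lines over $n$ and $-n$ are dual to each
other via the determinant, so $\kappa(\vec\Gamma)$ does not depend on the orientation of $\Gamma$.
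Rounding the turns of a non-backtracking closed path in $X$ and using $u(\theta)^Tu(\theta')=\cos\frac{\theta-\theta'}2$, we get
\[
\tr(h_{e_1}\cdots h_{e_\ell})=2^{-t(\Gamma)/2}\kappa(\vec\Gamma).
\]
Thus, the plaquette condition says that $\kappa$ takes the same value on the lift of a small circle around a puncture as
on a fiber. This means that $\kappa$ extends to the circle bundle of the whole smooth surface $\SI$.

For a generic immersed curve $\Gamma$ with $r$ components and $d$ double points, set
$\omega(\Gamma)=(-1)^{r+d}\kappa(\vec\Gamma)$. Then
\begin{equation}
\label{equ:omega}
\omega(\Gamma\cup\Gamma')=(-1)^{\Gamma\cdot\Gamma'}\omega(\Gamma)\,\omega(\Gamma').
\end{equation}
We claim that $\omega(\Gamma)=1$ if $[\Gamma]=0$. The oriented smoothing of a double point preserves the homology class of
$\vec\Gamma$ and the parity of $r+d$, so we may assume that $\Gamma$ bounds a subsurface $F$. If $F$ is orientable, then
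$\kappa(\vec\Gamma)=(-1)^{\chi(F)}=(-1)^r$ by the Poincar\'e--Hopf theorem. If $F$ is a M\"obius band, then
$\vec\Gamma$ is homotopic to twice the lift of the core, so $\kappa(\vec\Gamma)=-1$. In both cases $\omega(\Gamma)=1$, and
the claim follows by removing M\"obius bands from $F$ until it becomes orientable. By (\ref{equ:omega}), $\omega(\Gamma)$
therefore depends only on $[\Gamma]$, and $\omega=i^q$ for a quadratic enhancement $q$.
\end{proof}

Along a two-sided straight cycle, $q$ is equal to $2$ if the boundary condition is periodic, and to $0$ if it is
antiperiodic. We call a $\pin$ structure {\em admissible\/} if $q$ vanishes on each component of the wall.

Let $\delta$ be a closed curve, possibly disconnected, running along sides of unit squares. To {\em twist along
$\delta$\/} is to change the sign of $U_e$ each time $\delta$ crosses $e$. The result is a $\pin$ structure, with enhancement
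\[
q^\delta(\alpha)=q(\alpha)+2\,\alpha\cdot\delta.
\]
Every enhancement is of this form for a unique class $\delta\in H$.

\subsection{The loop expansion}

Let $\Gamma$ be a union of disjoint simple cycles of $X$. Give each site $x$ the weight $2+m(x)$ if $\Gamma$ avoids it,
$1$ if $\Gamma$ goes straight through it, and $2^{-1/2}$ if $\Gamma$ turns there. Let $w(\Gamma)>0$ be the product of these
weights, and set $Z_\alpha=\sum_{[\Gamma]=\alpha}w(\Gamma)$ for $\alpha\in H$. Note that $Z_0>0$.

\begin{proposition}
\label{prop:loop}
The Pfaffian of $A$ depends on the $\mathit{pin}^-$ structure only through $q$, and is given by
\[
\Pf(A^q)=\sum_{\alpha\in H}i^{q(\alpha)}Z_\alpha.
\]
Furthermore, if $S=\emptyset$, then $Z_\alpha\le Z_0$ for all $\alpha$.
\end{proposition}
\begin{proof}
For a matrix of $2\times2$ blocks with $D_{yx}=\adj(D_{xy})$, Dyson's formula \cite{Dys} states that
\[
\Pf(J^{-1}D)=\sum_\sigma\mathrm{sgn}(\sigma)\prod_{(x_1\cdots x_\ell)}\tfrac12\tr(D_{x_1x_2}\cdots D_{x_\ell x_1}),
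\]
where $\sigma$ runs over the permutations of the sites and the product over the cycles of $\sigma$. Expand the blocks
as sums over links. Going back and forth along a link contributes $h_eh_{\bar e}=\det h_e=0$. Each simple cycle appears
with its two orientations, which contribute $-\tr(h_{e_1}\cdots h_{e_\ell})$ together. The formula now follows from
Proposition~\ref{prop:q}, as $q$ is additive on disjoint cycles.

The last statement is akin to the cluster representation of \cite{Wol}. View the weight of a site as a function on the group
$\Z_2^4$ of subsets of its four half-links, equal to zero on the subsets not listed above. For $m=\mu$, its Fourier
transform at $s\in\{\pm1\}^4$ is
\[
\mu+\tfrac12(s_1+s_3)^2+\tfrac12(s_2+s_4)^2+2^{-1/2}(s_1+s_3)(s_2+s_4)>0.
\]
Hence, $w$ is a non-negative combination of characters of the group of mod 2 cycles. The sum of a character over the
cycles in a class $\alpha$ is at most its sum over the boundaries, so $Z_\alpha\le Z_0$.
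\end{proof}

\section{The flat case}
\label{sec:flat}

\subsection{The plane}

Let $D_0$ be the operator on $\Z^2$ with $U_e=1$ and constant mass $m=\pm\mu$. With $w_j=1-\cos p_j$, its symbol is
\[
D_0(p)=m+w_1+w_2-i\gamma_1\sin p_1-i\gamma_2\sin p_2,\qquad p\in[-\pi,\pi]^2.
\]
Both $D_0(p)^*D_0(p)$ and $\det D_0(p)$ are equal to the scalar
\[
\Delta(p)=m^2+2(1+m)(w_1+w_2)+2w_1w_2.
\]
Clearly $\Delta\ge\mu^2$. Treating $m\ge-\frac12$ and $m\le-\frac12$ separately, one also finds
$\Delta\ge c(\mu^2+|p|^2)$. Since the derivatives of the symbol are bounded, it follows that
\begin{equation}
\label{equ:strip}
\|D_0(p+i\xi)^{-1}\|\le C(\mu^2+|p|^2)^{-1/2}\qquad\text{for $\xi\in\R^2$ with $|\xi|\le c\mu$.}
\end{equation}

\begin{lemma}
\label{lemma:plane}
We have $\|D_0^{-1}\|\le\mu^{-1}$. If $f$ is supported on a row or a column, then $\|D_0^{-1}f\|\le C\mu^{-1/2}\|f\|$.
Finally, the convolution kernel $G_0$ of $D_0^{-1}$ satisfies $\sum_{|z|\ge r}|G_0(z)|^2\le Ce^{-c\mu r}$ for $r\ge1/\mu$.
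\end{lemma}
\begin{proof}
The first two bounds follow from Plancherel's formula, together with $\int(\mu^2+t^2)^{-1}dt\le\pi/\mu$.
By (\ref{equ:strip}), the gradient of $D_0(p+i\xi)^{-1}$ is bounded by $C(\mu^2+|p|^2)^{-1}$. Therefore
$\sum_z|z|^2e^{2\xi\cdot z}|G_0(z)|^2\le C\mu^{-2}$ for $|\xi|\le c\mu$, which gives the third one.
\end{proof}

\subsection{The torus}

\begin{proposition}
\label{prop:torus}
Let $\tau$ be a horizontal circle in the $\ell\times\ell$ torus, with $\ell\ge L$. Then, the ratio
$\Pf(A^{q^\tau})/\Pf(A^q)$ is $i^{q(\tau)}+O(\e)$ if $m=-\mu$, and $1+O(\e)$ if $m=\mu$.
\end{proposition}
\begin{proof}
The four $\pin$ structures are given by periodic or antiperiodic boundary conditions in each direction. Each one determines
a set of $\ell^2$ momenta $p$, and
\[
\Pf(A^q)=\prod_{p=-p}(m+w_1+w_2)\prod_{\{p,-p\},\ p\neq-p}\Delta(p),
\]
because both sides are monic polynomials in $m$ with the same square. This is negative exactly when $m=-\mu$ and both
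boundary conditions are periodic. Twisting along $\tau$ changes the vertical boundary condition, and the horizontal one is
periodic if and only if $q(\tau)=2$. So the sign of the ratio is as claimed.

Let $\widehat f(z)$ be the Fourier coefficients of $f=\log\Delta$. By Poisson summation, $\log|\Pf(A^q)|^2$ differs from
$\ell^2\widehat f(0)$ by at most $\ell^2\sum_{n\neq0}|\widehat f(\ell n)|$. As
$\partial_jf=\tr(D_0^{-1}\partial_jD_0)$, (\ref{equ:strip}) bounds $\partial_j^3f(p+i\xi)$ by $C(\mu^2+|p|^2)^{-3/2}$,
whose integral is at most $C/\mu$. Shifting the contour, we get $|\widehat f(z)|\le C\mu^{-1}|z|^{-3}e^{-c\mu|z|}$.
The difference above is therefore $O(\e)$, and the four Pfaffians have the same modulus up to a factor $1+O(\e)$.
\end{proof}

\subsection{The cylinder}

\begin{lemma}
\label{lemma:cyl}
On $\Z/\ell\Z\times\Z$ with the antiperiodic boundary condition, and with a mass $m(x_2)=\pm\mu$ depending only on the second
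coordinate, we have $\|\psi\|\le C\ell\,\|D\psi\|$.
\end{lemma}
\begin{proof}
At horizontal momentum $p$, the operator is $D_p=B_p-i\gamma_1\sin p$, where
\[
B_p=2+m-\cos p-\tfrac12(1+\gamma_2)T-\tfrac12(1-\gamma_2)T^{-1}
\]
and $T$ is the vertical shift. Since $\gamma_1B_p$ is self-adjoint, $\|D_p\psi\|\ge|\sin p|\,\|\psi\|$. Moreover,
$\re\langle\psi,D_p\psi\rangle\ge-\cos p\,\|\psi\|^2$ as $m\ge-1$. Antiperiodicity gives $\pi/\ell\le|p|\le\pi$, so
$\max(|\sin p|,-\cos p)\ge c/\ell$.
\end{proof}

\section{Invertibility in the presence of cone points}
\label{sec:cone}

\subsection{The gap on a cone}

Cone points of a lattice can bind Majorana zero modes, and the parity of their number is studied in \cite{TH}.
We need more: there should be none at all, with a gap of the same order as in the plane. The reflection used below is a
one-particle version of the symmetry of Baxter's corner transfer matrix \cite[Chapter 13]{Bax}.

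\begin{proposition}
\label{prop:cone}
On the infinite cone made of $k\le 4K$ quadrants, with a $\mathit{pin}^-$ structure and constant mass $m=\pm\mu$, every
square-summable $\psi$ satisfies $\|D\psi\|\ge c\mu\|\psi\|$.
\end{proposition}
\begin{proof}
Place the sites of the plane at $(\frac12+\Z)^2$, and pass to the universal cover of $\R^2\setminus\{0\}$, with $U_e=1$.
Let $\rho$ be the rotation by $\pi/2$. The operator $(R\psi)(x)=e^{-\pi J/4}\psi(\rho x)$ commutes with $D$, and the
functions on the cone are those with $R^k\psi=s\psi$, for a sign $s$. The trace around the central plaquette is
$2^{-k/2}s$, so $s=-1$. As $R$ is unitary on the cone, we may assume that $R\psi=\lambda\psi$ with $\lambda^k=-1$.
All norms can then be taken over the quadrant $Q=\{x_1,x_2>0\}$.

\smallskip
{\em First case: $\lambda\neq-1$.} Here $|\im\lambda|\ge c$. Put $a=u(\pi/2)$ and $b=u(-\pi/2)$. For
$r=\frac12,\frac32,\dots$, consider the boundary values
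\[
t(r)=\big(a^T\psi(r,\tfrac12),\ b^T\psi(r,-\tfrac12)\big),\qquad
t'(r)=\big(\psi_2(-\tfrac12,r),\ \psi_1(\tfrac12,r)\big).
\]
Since $e^{\pi J/4}a=u(\pi)$ and $e^{\pi J/4}b=u(0)$, the relation $R\psi=\lambda\psi$ gives $t'=\lambda t$. Now set
\[
\phi(x_1,x_2)=2^{-1/2}(\gamma_1+\gamma_2)\,\overline{\psi(x_2,x_1)}.
\]
The map $\psi\mapsto\phi$ commutes with $D$ and preserves the norm on $Q$. Because $A$ is skew-symmetric, only the links
leaving $Q$ contribute to the sum
\[
\sum_{x\in Q}\big(\phi(x)^T(A\psi)(x)+\psi(x)^T(A\phi)(x)\big).
\]
The block of $A$ is $ab^T$ for a link going down, and $-u(0)u(\pi)^T$ for a link going left. The rows of
$2^{-1/2}(\gamma_1+\gamma_2)$ are $a^T$ and $b^T$, so the sum is equal to
$\langle t',t\rangle-\langle t,t'\rangle=(\bar\lambda-\lambda)\|t\|^2$. Consequently,
\begin{equation}
\label{equ:trace}
|\im\lambda|\,\|t\|^2\le\|\psi\|\,\|D\psi\|.
\end{equation}
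Extend $\psi|_Q$ by zero to the plane. Then $D_0(\one_Q\psi)-\one_QD\psi$ is a sum of four functions of norm at most $\|t\|$,
each supported on a row or a column next to an axis. Lemma~\ref{lemma:plane} and (\ref{equ:trace}) yield
\[
\|\psi\|\le\mu^{-1}\|D\psi\|+C\big(\mu^{-1}\|\psi\|\,\|D\psi\|\big)^{1/2},
\]
and the required inequality follows.

\smallskip
{\em Second case: $\lambda=-1$.} Now $\psi$ is a function on the cone with $k=1$. We adapt a sum of squares identity which is
standard on the flat lattice, see e.g.\ \cite{HJL}. Expanding the square gives
\[
\|(1-h)\psi\|^2=\|\psi\|^2+\sum_fE_f,
\]
where $f$ runs over the plaquettes and
\[
E_f=\sum_{x}\Big(\tfrac12|\psi(x)|^2-\re\langle\psi(x),\psi(x^+)\rangle
+2\re\langle P(n^+)\psi(x^+),P(n^-)\psi(x^-)\rangle\Big).
\]
Here $x$ runs over the corners of $f$, and $x^\pm=x+n^\pm$ are the next and previous corners, read in the universal cover.
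For orthogonal $n,n'$, we have $2P(n)P(n')+2P(-n')P(-n)=1$. Hence, a square plaquette with successive values
$v_0,\dots,v_3$ has $E_f=\frac12|v_0-v_1+v_2-v_3|^2\ge0$. The central plaquette has the single corner
$x=(\frac12,\frac12)$. With $v=\psi(x)$, we have $\psi(x^\pm)=-e^{\pm\pi J/4}v$, $n^+=(-1,0)$ and $n^-=(0,-1)$, so
\[
E_f=\Big(\frac12+\frac1{\sqrt2}\Big)|v|^2-\Big\langle v,\begin{pmatrix}1&1/2\\1/2&0\end{pmatrix}v\Big\rangle.
\]
This is non-negative too, since the matrix has eigenvalues $\frac12\pm\frac1{\sqrt2}$. Thus $\|(1-h)\psi\|\ge\|\psi\|$.

Finally, $h+h^*$ is the adjacency operator with coefficients $U_e$, so $\re\langle\psi,(1-h)\psi\rangle\ge-\|\psi\|^2$.
Writing $D=(1-h)+(1+m)$ with $1+m\ge0$, we conclude that
\[
\|D\psi\|^2\ge\big(1-2(1+m)+(1+m)^2\big)\|\psi\|^2=\mu^2\|\psi\|^2.\qedhere
\]
\end{proof}

\subsection{A bound on the inverse}

By a {\em cutoff\/}, we mean a function $\eta$ from the sites to $[0,1]$ which varies by at most $C/L$ along each link.
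It satisfies $\|[D,\eta]\|\le C/L$.

\begin{theorem}
\label{thm:inverse}
For any admissible $\mathit{pin}^-$ structure on a tiled surface, $D$ is invertible and $\|D^{-1}\|\le CL$.
\end{theorem}
\begin{proof}
Let $\Omega$ be the set of sites at distance at least $L/10$ from the wall. There are boundedly many cutoffs $\eta_j$ such
that some $\eta_j$ is equal to $1$ at each site of $\Omega$, and each $\eta_j$ is supported well inside a region which avoids
the wall and is isometric to a disc in the plane or around the tip of a cone. After a gauge transformation,
Lemma~\ref{lemma:plane} or Proposition~\ref{prop:cone} applies to $\eta_j\psi$. Summing over $j$, we get
\[
\|\one_\Omega\psi\|\le C\mu^{-1}\|D\psi\|+C(\mu L)^{-1}\|\psi\|.
\]
The open $L/2$-neighbourhood of the wall is a disjoint union of flat cylinders of circumference at most $CL$, on which the
structure is antiperiodic. Let $\eta$ be a cutoff equal to $1$ within distance $L/5$ of the wall and to $0$ beyond distance
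$L/3$. As $[D,\eta]\psi$ only involves the values of $\psi$ on $\Omega$, Lemma~\ref{lemma:cyl} gives
\[
\|\eta\psi\|\le CL\|D\psi\|+C\|\one_\Omega\psi\|.
\]
Altogether, $\|\psi\|\le CL\|D\psi\|+C(\mu L)^{-1}\|\psi\|$, and the last term can be absorbed since $\mu L$ is large.
\end{proof}

\section{Twisting along a curve}
\label{sec:twist}

\subsection{Locality}

Let $D$ and $D'$ be the operators of two admissible structures on tiled surfaces made of the same tiles. The gluings and the
masses may differ, and the surfaces need not be connected. Let $\delta$ be a closed curve crossing at most $CL$ links, and
let $F$ be the set of endpoints of these links. We say that $D$ and $D'$ {\em agree near $\delta$\/} if, for some $r\ge cL$,
the disc of radius $r$ about each site of $F$ is Euclidean, has constant mass, and carries the same links, lifts $U_e$ and
mass in both surfaces. A subscript $\delta$ will denote the twist along $\delta$.

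\begin{proposition}
\label{prop:local}
If $D$ and $D'$ agree near $\delta$, then
\[
\frac{\Pf(A'_\delta)}{\Pf(A')}=\frac{\Pf(A_\delta)}{\Pf(A)}\,\big(1+O(\e)\big).
\]
\end{proposition}
\begin{proof}
The curve $\delta$ avoids the walls, so Theorem~\ref{thm:inverse} applies to all four operators. Let $E$ be the set of sites
at distance at least $r/3$ from $F$. We first check that the inverse $G$ of any one of them, say $D$, satisfies the
Hilbert--Schmidt bounds
\begin{equation}
\label{equ:HS}
\|\one_EG\one_F\|_2=\|\one_FG\one_E\|_2=L^{1/2}\,O(\e).
\end{equation}
The two norms are equal because $GJ$ is skew-symmetric. Let $f$ be a unit vector supported at a site $x\in F$. Identify $D$
with $D_0$ on the disc about $x$, and set $g=D_0^{-1}f$. If $\eta$ is a cutoff equal to $1$ within distance $r/8$ of $x$ and to
$0$ beyond $r/4$, then
\[
Gf=\eta g-G[D,\eta]g.
\]
The first term vanishes on $E$. The second one has norm $CL\cdot CL^{-1}\cdot O(\e)$, by Theorem~\ref{thm:inverse} and
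Lemma~\ref{lemma:plane}. As $|F|\le CL$, this proves (\ref{equ:HS}).

Set $V=D_\delta-D=D'_\delta-D'$, so that $V=\one_FV\one_F$ and $\|V\|\le C$. For skew-symmetric $Y$, consider the polynomial
\[
\Phi(Y)=\pm\Pf\begin{pmatrix}J^{-1}V&1\\-1&Y\end{pmatrix}.
\]
For a suitable choice of the sign, $\Phi(Y)=\Pf(Y^{-1}+J^{-1}V)/\Pf(Y^{-1})$ whenever $Y$ is invertible.
Let $G_t=(1-t)D^{-1}+tD'^{-1}$ and $\varphi(t)=\Phi(G_tJ)$. The two ratios in the statement are $\varphi(1)$ and
$\varphi(0)$, and
\[
\varphi(t)^2=\det(1+VG_t)=\varphi(0)^2\det(1+tN),\qquad N=\one_FD'^{-1}(D-D')D_\delta^{-1}V.
\]
Now let $\eta$ be a cutoff equal to $0$ within distance $r/2$ of $F$ and to $1$ beyond $3r/4$. Then
\[
D-D'=\eta D_\delta-D'\eta+[D,\eta].
\]
The first two terms do not contribute to $N$, as $\eta\one_F=0$, and the third one is equal to $\one_E[D,\eta]\one_E$.
By (\ref{equ:HS}), the trace norm of $N$ is therefore at most
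\[
CL^{-1}\,\|\one_FD'^{-1}\one_E\|_2\,\|\one_ED_\delta^{-1}\one_F\|_2=O(\e).
\]
Hence $\varphi(t)^2/\varphi(0)^2=1+O(\e)$ for all $t\in[0,1]$. By continuity, $\varphi(1)/\varphi(0)=1+O(\e)$.
\end{proof}

\subsection{From one curve to all curves}

The next lemma is purely algebraic. Let $H$ be a $\Z_2$-vector space of bounded dimension with a non-degenerate symmetric
form, and let $\tau\in H$ be non-zero with $\tau\cdot\tau=0$. Given a probability distribution $(z_\alpha)$ on $H$, set
$f(q)=\sum_\alpha i^{q(\alpha)}z_\alpha$ for each quadratic enhancement $q$.

\begin{lemma}
\label{lemma:alg}
Assume that, for all $\delta\in H$ and all $q,q'$ with $q(\delta)=q'(\delta)$,
\begin{equation}
\label{equ:hyp}
f(q^\delta)f(q')=f(q)f(q'^{\,\delta})+O(\e).
\end{equation}
\begin{enumerate}
\item[(i)] If $f(q^\tau)=i^{q(\tau)}f(q)+O(\e)$ for all $q$, then $z_\alpha=|H|^{-1}+O(\e)$ for all $\alpha$.
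\item[(ii)] If $f(q^\tau)=f(q)+O(\e)$ for all $q$, and $z_0=\max_\alpha z_\alpha$, then $z_\alpha=O(\e)$ for all $\alpha\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\delta$ with $\delta\cdot\tau=1$. Let $H_j=\{\alpha\mid\alpha\cdot\delta=j\}$ and
$f_j(q)=\sum_{\alpha\in H_j}i^{q(\alpha)}z_\alpha$. Since $f(q^\delta)=f_0(q)-f_1(q)$, (\ref{equ:hyp}) becomes
\[
f_0(q)f_1(q')=f_1(q)f_0(q')+O(\e).
\]
On the set of enhancements with a given value of $q(\delta)$, the functions $q\mapsto i^{q(\alpha)}$ are orthonormal
when $\alpha$ runs over representatives of $H/\langle\delta\rangle$. So we can compare the coefficients of
$i^{q(\alpha)}i^{q'(\alpha')}$. If $\delta\cdot\delta=0$, then $s=i^{q(\delta)}$ takes both values $\pm1$, and we find
\begin{equation}
\label{equ:two}
(z_\alpha+sz_{\alpha+\delta})(z_{\alpha'}-sz_{\alpha'+\delta})=O(\e)\qquad\text{for $\alpha\in H_0$, $\alpha'\in H_1$.}
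\end{equation}
If $\delta\cdot\delta=1$, then $H_1=H_0+\delta$, and we find
\begin{equation}
\label{equ:one}
z_\alpha z_{\alpha'+\delta}=z_{\alpha+\delta}z_{\alpha'}+O(\e)\qquad\text{for $\alpha,\alpha'\in H_0$.}
\end{equation}

On the set of all enhancements, the functions $i^{q(\alpha)}$ with $\alpha\in H$ are orthonormal. The hypothesis of (i)
therefore means that $z_{\alpha+\tau}=z_\alpha+O(\e)$. Translation by $\tau$ exchanges $H_0$ and $H_1$, so both have
probability $\frac12+O(\e)$. Sum (\ref{equ:two}) over $\alpha$ with $s=1$ and over $\alpha'$ with $s=-1$, or sum
(\ref{equ:one}) over $\alpha'$. In either case, $z_{\alpha+\delta}=z_\alpha+O(\e)$ for all $\alpha\in H$. Every element of
$H$ is a sum of at most two such classes $\delta$, and (i) follows.

The hypothesis of (ii) gives $z_\alpha=O(\e)$ whenever $\alpha\cdot\tau=1$, and $z_0\ge|H|^{-1}$. Let $\nu\neq0$ satisfy
$\nu\cdot\tau=0$, and choose $\delta$ with $\delta\cdot\tau=\delta\cdot\nu=1$. Then $z_{\nu+\delta}=O(\e)$. Taking
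$(\alpha,\alpha',s)=(0,\nu,1)$ in (\ref{equ:two}), or $(\alpha,\alpha')=(0,\nu+\delta)$ in (\ref{equ:one}), we obtain
$z_\nu=O(\e)$.
\end{proof}

\section{The phase formula in the general case}
\label{sec:phase}

We return to a connected tiled surface $\SI$ with a subsurface $S$. It may contain no suitable curve $\tau$, so we shall
attach a handle to create one, and then remove it by locality.

\begin{proposition}
\label{prop:twist}
For any admissible $q$,
\[
\frac{\Pf(A^{q^\delta})}{\Pf(A^q)}=
\begin{cases}
i^{-q(\delta)}+O(\e)&\text{if $\delta\in H_1(S;\Z_2)$;}\\
1+O(\e)&\text{if $\delta\in H_1(\SI\setminus S;\Z_2)$.}
\end{cases}
\]
\end{proposition}
\begin{proof}
Cut each tile into nine, dividing a side of length $\ell$ at distance $\lfloor\ell/3\rfloor$ from its two ends. Let $I$ be
a side of one of the central rectangles, and $\ell_0\ge L/3$ its length. Let $T$ be the torus made of $3\times3$ squares of
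side $\ell_0$, and $I'$ a horizontal side of one of them. Slit $\SI$ along $I$ and $T$ along $I'$, and reglue the four
edges crosswise. The result is a tiled surface $\SI'=\SI\#T$, with two new cone points of angle $4\pi$. It is made of the same
tiles as $\SI\sqcup T$, and the parameters $K$ and $L$ have only changed by bounded factors.

Any $\pin$ structure on $\SI\sqcup T$ yields one on $\SI'$ which is the same away from the slits. Indeed, choose a gauge with
$U_e=1$ near $I$ and $I'$, and put $U_e=1$ on the links crossing one of the two new seams and $U_e=-1$ on those crossing the
other. The square plaquettes are unaffected, and the trace around each new cone point is $-2^{-4}$.

We shall use finitely many curves, avoiding the corners of the tiles. We choose them once and for all on the surface
with the same gluing pattern and unit square tiles, then stretch them and move them by a bounded distance onto the sides
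of the unit squares. As there are finitely many patterns, each curve crosses at most $CL$ links and stays at distance
$cL$ from whatever it was chosen to avoid.

Give $\SI'$ a constant mass $m=\pm\mu$, and let $H'=H_1(\SI';\Z_2)$. We apply Lemma~\ref{lemma:alg} to the distribution
on $H'$ proportional to $(Z_\alpha)$. By Proposition~\ref{prop:loop}, $f(q)$ is a positive multiple of $\Pf(A^q)$, the factor
being independent of $q$. To check (\ref{equ:hyp}), represent $\delta$ by a connected simple closed curve. If
$q(\delta)=q'(\delta)$, then $q'=q^\nu$ with $\nu\cdot\delta=0$. Surgery along arcs of $\delta$ removes the intersection points
in pairs, so $\nu$ has a representative disjoint from $\delta$. The structure $q$ and its twist along $\nu$ then agree near
$\delta$, and (\ref{equ:hyp}) follows from Proposition~\ref{prop:local}, as $|f|\le1$.

Let $\tau$ be a horizontal circle in $T$ avoiding $I'$. Up to gauge, any $\pin$ structure on $\SI'$ agrees near $\tau$ with
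one on $\SI\sqcup T$, with the same constant mass. By Propositions~\ref{prop:local} and \ref{prop:torus}, the hypothesis of
Lemma~\ref{lemma:alg}(i) holds if $m=-\mu$. If $m=\mu$, that of (ii) holds, using also the last statement of
Proposition~\ref{prop:loop}. Therefore, on $\SI'$,
\[
f(q)=|H'|^{-1}\sum_{\alpha\in H'}i^{q(\alpha)}+O(\e)\quad\text{if $m=-\mu$,}\qquad f(q)=1+O(\e)\quad\text{if $m=\mu$.}
\]
The Gauss sum has modulus $|H'|^{1/2}$. It is multiplied by $i^{-q(\delta)}$ when $q$ is twisted along $\delta$, because
$q^\delta(\alpha)=q(\alpha+\delta)-q(\delta)$. This proves the proposition for $\SI'$ with constant mass.

Finally, let $q$ and $\delta$ be as in the statement. Represent $\delta$ by a curve in the interior of $S$, or of its
complement, which avoids the arc $I$. Adding the component $T$, with any $\pin$ structure and constant mass, does not
change the ratio to be computed. Endow $\SI'$ with the induced $\pin$ structure, and with the constant mass that $\SI$ has
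along $\delta$. The two operators agree near $\delta$, and the two enhancements take the same value on $\delta$.
One more application of Proposition~\ref{prop:local} concludes the proof.
\end{proof}

Recall that $\widehat S$ is obtained from $S$ by capping its boundary with discs. The group
$\widehat H=H_1(\widehat S;\Z_2)$ is the quotient of $H_1(S;\Z_2)$ by the boundary classes. An admissible $q$ vanishes on
these, so it induces a quadratic enhancement $\widehat q$ on $\widehat H$. Let $W\subset H$ be the subspace spanned by the
components of the wall. The following result contains the theorem of the introduction.

\begin{theorem}
\label{thm:main}
For any admissible $q$,
\[
\Pf(A^q)=\exp\big(i\pi\beta(\widehat q\,)/4\big)\;|\widehat H|^{1/2}\Big(\sum_{\alpha\in W}Z_\alpha\Big)\big(1+O(\e)\big).
\]
\end{theorem}
\begin{proof}
Let us compute in two ways the average $M$ of $\Pf(A^{q^{\delta+\delta'}})$ over all $\delta\in H_1(S;\Z_2)$ and
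$\delta'\in H_1(\SI\setminus S;\Z_2)$. These twists are all admissible. By Proposition~\ref{prop:twist} and (\ref{equ:gauss}),
\[
\frac M{\Pf(A^q)}=|\widehat H|^{-1}\sum_{\delta\in\widehat H}i^{-\widehat q(\delta)}+O(\e)
=|\widehat H|^{-1/2}\exp\big(-i\pi\beta(\widehat q\,)/4\big)+O(\e).
\]
On the other hand, a class can be represented off the wall if and only if it meets each component of the wall an even number
of times. So $\delta+\delta'$ is uniformly distributed in $W^\perp$. In Proposition~\ref{prop:loop}, averaging therefore
removes all the terms with $\alpha\notin W$. The components of the wall are disjoint, so $q$ vanishes on $W$, and
$M=\sum_{\alpha\in W}Z_\alpha>0$.
\end{proof}

For a constant mass, inverting Proposition~\ref{prop:loop} by means of
$Z_\alpha=|H|^{-1}\sum_qi^{-q(\alpha)}\Pf(A^q)$ immediately gives the weight of each homology class.

\begin{corollary}
\label{cor:sectors}
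If $m=-\mu$ everywhere, then $Z_\alpha/Z_0=1+O(\e)$ for all $\alpha\in H$. If $m=\mu$ everywhere, then
$Z_\alpha/Z_0=O(\e)$ for all $\alpha\neq0$.\qed
\end{corollary}

\begin{remark}
The condition on the wall does not restrict the topology of $S$. Given any compact surface glued from squares, add a row of
squares along each boundary component, and let $\SI$ be the double of the result.
\end{remark}

\begin{example}
Consider the projective plane of \cite{AFOY}: an $L\times L$ square with antipodal boundary points identified.
It has two cone points of angle $\pi$. Put $U_e=s_1i\gamma_1$ on the links leaving through the right side,
$U_e=s_2i\gamma_2$ on those leaving through the top, and $U_e=1$ on the interior links, where $s_1,s_2=\pm1$. The trace around
each of the two plaquettes of length two is $-s_1s_2/2$. So exactly two of the four choices are $\pin$ structures, namely
those with $s_1=s_2=s$. The horizontal curve through the center generates $H=\Z_2$ and has $i^q=-si$. Hence
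\[
\Pf(A^q)=Z_0-si\,Z_1,\qquad\beta(q)=-s.
\]
By Corollary~\ref{cor:sectors}, the ratio $Z_1/Z_0$ is $1+O(\e)$ for $m=-\mu$ and $O(\e)$ for $m=\mu$. Therefore,
\[
\frac4\pi\arg\frac{\Pf A(-\mu)}{\Pf A(\mu)}=-s+O(e^{-c\mu L}),
\]
and the lattice detects a generator of $\Z_8$.
\end{example}

\end{document}
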